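# Three Euclidean Dimensions over a Borel Set via Entourage Sequences of Maximal Length

Claude

*Autonomous unpublished manuscript*

**Abstract**

In Stuckey's pregeometry, a group structure over a finite set yields a metric through an entourage sequence of maximal length. Dimensionality has so far been inferred from individual small examples. We determine the greatest length attainable over a set of any order $N$, and prove that every sequence of this length yields a metric that embeds in $E^3$ with distortion bounded by an absolute constant. The plane does not suffice. The embedding theorem also holds for every maximal sequence over a nilpotent group or a group of odd order. It fails for general prescribed groups: we construct solvable groups that require arbitrarily many dimensions and that produce tori of dimension $2,4,8,\dots$ as continuum limits.

**Keywords:** Pregeometry, uniform spaces, finite groups, metric embeddings

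# 1. Introduction

Wheeler asked whether distance and dimension can be derived from a collection of points that has neither, which he called a Borel set [1]. Stuckey [2] proposed an algebraic answer. One places a group structure over the set, selects an entourage sequence of maximal length, and applies the metrization theorem for uniform spaces. Over $Z_2\times Z_4$ he obtained two polyhedra joined in $E^4$. Stuckey and Silberstein [3] computed a metric over $Z_2\times\dots\times Z_2$, and further groups of order at most eight were examined in [4], with embeddings in two, three or four dimensions.

These papers leave the maximal length undetermined. In fact, the sequence of length four used over $Z_2\times Z_4$ can be replaced by one of length five. They also give no bound on the dimension as the set grows, and their embeddings reproduce only selected distances as straight segments. Some such concession is unavoidable. In the metric of [2], the points $(0,1)$ and $(1,0)$ both lie between $(0,0)$ and $(1,1)$, at distances $2$ and $4$ from $(0,0)$. In a Euclidean space they would be $2$ apart, whereas their distance is $6$.

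We therefore ask that *every* distance be reproduced up to a factor independent of the set. A map $F$ has *distortion at most* $C$ if, after rescaling,
$$\rho(x,y)\le |F(x)-F(y)|\le C\rho(x,y)\quad\text{for all }x,y.$$
With this criterion the construction has a definite dimension. We find the greatest length over all group structures of order $N$ (Theorem 1). We show that three is the least dimension that accommodates all the resulting metrics with bounded distortion (Theorem 2). If the group is prescribed instead, no dimension suffices (Theorem 3).

Several earlier results are related. Longest chains of subgroups are studied in [5], and metrics built from such chains in [6]. An entourage sequence also has terms between subgroups, and these carry the geometry found here. Assouad [7] embedded fractional powers of doubling metrics in Euclidean spaces of large dimension, and fractional powers of an interval in the plane by Koch curves. Sharp dimensions are known for ultrametrics [8], and planarity is understood for quasicircles [9], but our metrics mix both types across arbitrarily many scales. We borrow the Koch curves from [7], the placement of nested clusters from the ultrametric setting, and the use of non-planar graphs to bound distortion from Matoušek [10]. Tori are the only manifolds that arise as limits of finite homogeneous spaces [11, 12]. The point of Theorem 3 is that maximal length can force a particular one. Our main outside tool is a theorem of DeVos and Mohar [13].

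# 2. The Entourage Sequence, Its Length and Its Metric

Let $G$ be a group structure over a set of order $N\ge2$. A symmetric entourage built from the uniformity base of [2] has the form $\{(x,y): x^{-1}y\in S\}$ with $e\in S=S^{-1}$, and entourages multiply as the sets $S$ do. (Reference 2 uses $xy^{-1}$. Inversion exchanges the conventions.) An *entourage sequence of length $n$*, listed in increasing order, is thus a chain of symmetric sets
$$\{e\}=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_n=G,\qquad S_i^3\subset S_{i+1}.$$
Give the pair $(x,y)$ weight $2^i$ when $x^{-1}y\in S_i\setminus S_{i-1}$, and let $\rho(x,y)$ be the least total weight of a path from $x$ to $y$. Up to scale, this left-invariant metric is that of [2]. The metrization theorem [14, Theorem 8.1.10] gives
$$2^{i-1}\le\rho(x,y)\le2^i\qquad\text{for }x^{-1}y\in S_i\setminus S_{i-1}.\tag{1}$$

A sequence, or its metric, is *fine* if its length is maximal over $G$. It is *finest* if its length is maximal over all groups of order $N$. It is *tight* if $S_{i+1}=S_i^3$ whenever $S_i$ is not a subgroup, and $S_{i+1}=S_i\cup\{x,x^{-1}\}$ for some $x$ whenever $S_i$ is a subgroup.

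**Lemma 1.** *For every fine sequence $(S_i)$ there is a tight fine sequence $(T_i)$ with $T_i\subset S_i$, and with $T_i=S_i$ whenever $T_i$ is a subgroup.*

*Proof.* Start from $T_0=\{e\}$ and follow the tight rule, choosing $x\in S_{i+1}\setminus T_i$ when $T_i$ is a subgroup. The sets increase strictly and satisfy $T_i\subset S_i$. We have $T_n=G$, since otherwise we could append $G$. If $T_i$ were a subgroup different from $S_i$, then $T_0,\dots,T_i,S_i,\dots,S_n$ would be a longer sequence. ∎

A fine sequence therefore passes through subgroups
$$\{e\}=H_0<H_1<\dots<H_r=G,\qquad H_j=S_{n_j}=T_{n_j}.$$
We call each passage from $H=H_{j-1}$ to $K=H_j$ a *stage*. Here $K$ is generated by $U=H\cup\{x,x^{-1}\}$, and the tight terms of the stage are $U,U^3,U^9,\dots$. Let $w(g)$ be word length with respect to $U$, and $D$ its maximum over $K$. The stage has *index* $m=|K:H|$ and *cost*
$$c=n_j-n_{j-1}=1+\lceil\log_3D\rceil .$$
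Conversely, any chain of such stages defines a tight sequence whose length is the sum of the costs.

The *coset graph* $\Gamma$ of a stage joins $gH$ to $g'H$ when $g^{-1}g'\in Hx^{\pm1}H$. It is connected, and $K$ acts transitively on it. Moreover,
$$\operatorname{dist}(H,gH)\le w(g)\le2\operatorname{dist}(H,gH)+1.\tag{2}$$
In particular $D\le2\Delta+1$, where $\Delta$ is the diameter of $\Gamma$.

For a prime $p$ put
$$\lambda(p)=1+\Big\lceil\log_3\frac{p+1}2\Big\rceil,\qquad \mu(p)=1+\lceil\log_3p\rceil,\qquad \gamma(p)=1+\Big\lceil\log_3\Big\lfloor \frac p2\Big\rfloor\Big\rceil .$$
Then $\mu(p)-1\le\gamma(p)\le\lambda(p)\le\mu(p)$. A stage of index $p$ that starts from $\{e\}$ costs $\gamma(p)$. Extend $\lambda$ and $\mu$ to all positive integers by summing over prime factors with multiplicity.

**Lemma 2.** *A stage of index $m$ and cost $c$ has the following properties.*

*(a) $c\le1+\lceil\log_3m\rceil\le\mu(m)$, and the second inequality is strict for composite $m$.*

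*(b) $c\le\lambda(m)$, unless $\Gamma$ is a cycle on which $K$ induces the full dihedral group of order $2m$.*

*(c) If $H$ is normal and $m$ is prime, then $c=\lambda(m)$, except that $c$ may be one less when $H=\{e\}$ or $K\cong Z_4$.*

*(d) Let $m$ be an odd prime. If $K$ maps onto the dihedral group of order $2m$, taking $H$ onto the subgroup generated by one reflection and $x$ to another reflection, then $c=\mu(m)$.*

*Proof.* Let $k$ be the valency of $\Gamma$. By the theorem of Mader and Watkins [15], a separating set in a connected vertex-transitive graph has at least $\kappa=\lceil2(k+1)/3\rceil$ vertices. Spheres of radius $1,\dots,\Delta-1$ separate, so $m\ge2+\kappa(\Delta-1)$.

(a) Since $\kappa\ge2$, we have $D\le2\lfloor m/2\rfloor+1$. This is at most any power of $3$ that is at least $m$. The second inequality follows from subadditivity of the ceiling function.

(b) We must show $D\le T:=3^{\lambda(m)-1}$. For prime $m$ we have $T\ge(m+1)/2$. For composite $m$, multiplying the inequalities $3^{\lambda(p)}\ge\frac32(p+1)$ gives $T\ge\frac34(m+5)$.

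If $k\le2$ and the exception does not occur, then $H$ acts trivially on $\Gamma$. So $K/H$ is cyclic and $D\le\lfloor m/2\rfloor+1\le T$. If $k\ge3$ and $m$ is composite, then $\kappa\ge3$ and $D\le(2m+5)/3\le T$. If $k\ge3$ and $m$ is prime, then $m$ is odd, so $k$ is even and $\kappa\ge4$. Hence $\Delta\le(m+2)/4\le(2T+1)/4$. As $T$ is odd, $\Delta\le(T-1)/2$ and $D\le T$.

(c) The upper bound is (b), and the case $H=\{e\}$ was noted above. Let $H\ne\{e\}$. For odd $m$, the only word of length at most $(m-1)/2$ in the coset $x^{(m-1)/2}H$ is $x^{(m-1)/2}$, so $D\ge(m+1)/2$. For $m=2$ we have $D\ge2$ unless $xH=\{x,x^{-1}\}$, which forces $K\cong Z_4$.

(d) The dihedral group has diameter $m$ with respect to two reflections. Thus $D\ge m$, and (a) gives equality. ∎

**Theorem 1.** *Let $\sigma=\lambda$ for odd $N$ and $\sigma=\mu$ for even $N$. The finest sequences over a set of order $N$ have length*
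$$\ell(N)=\begin{cases}\sigma(N)&\text{if }\gamma(p)=\sigma(p)\text{ for some prime }p\mid N,\\ \sigma(N)-1&\text{otherwise.}\end{cases}$$
*If $G$ has a normal Sylow $2$-subgroup, every stage satisfies $c\le\lambda(m)$, and the fine sequences over $G$ have length between $\lambda(N)-2$ and $\lambda(N)$.*

*Proof.* By Lemma 2(a,b), each stage costs at most $\sigma(m)$, so $\ell(N)\le\sigma(N)$. Suppose that $\gamma(p)<\sigma(p)$ for all $p\mid N$. Since $\mu(p)\le\gamma(p)+1$, we have $\sigma=\mu$ on the divisors of $N$. The first stage then costs less than $\sigma(m)$, by hypothesis for prime $m$ and by Lemma 2(a) for composite $m$.

For the lower bound, let $p_1$ be a prime divisor with $\gamma(p_1)=\sigma(p_1)$ if one exists. Otherwise take the least prime divisor. For odd $N$, use a product of groups of prime order and adjoin the factors one at a time, starting with $Z_{p_1}$. Lemma 2(c) gives the stated length.

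For even $N$, suppose first that $p_1=2$. Use $Z_2^{s-1}\times(Z_M\rtimes Z_2)$, where $N=2^sM$, $M$ is odd, and $Z_2$ acts by inversion. Build the Sylow subgroup $Z_2^s$ first, at costs $1,2,\dots,2$. Then enlarge the subgroup of $Z_M$ by one prime $p$ at a time, adjoining a reflection each time. By Lemma 2(d) this costs $\mu(p)$. If $p_1$ is odd, take the direct product of $Z_{p_1}$ with the group just described for $N/p_1$, and begin with $Z_{p_1}$. Every stage then costs $\mu$ of its index.

Finally, suppose that $G$ has a normal Sylow $2$-subgroup. A dihedral section of order $2m$ must have $m$ a power of $2$, and then $\mu(m)=\lambda(m)$. So every stage has $c\le\lambda(m)$. By the odd order theorem [16], $G$ is solvable. Along a composition series, Lemma 2(c) loses at most one unit in each of the first two stages and nothing afterwards. ∎

For example, $\ell(2^k)=2k-1$, so the sequences of [3] are finest. Over $Z_2\times Z_4$, length five is obtained by adjoining in turn $(0,2)$, then $(1,0)$, then $(1,2)$, then $(0,\pm1)$, and then the rest. The choice of group matters: $\ell(50)=7$, while abelian groups of order $50$ allow length at most $6$.

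Call a sequence *admissible* if it is finest, or if it is fine over a group with a normal Sylow $2$-subgroup. The latter groups include all nilpotent groups and all groups of odd order.

**Lemma 3.** *An admissible sequence satisfies*
$$|H_j:H_i|\le9\cdot3^{n_j-n_i}\quad(j\ge i),\qquad |S_k|\le81\cdot3^{k-n_i}|H_i|\quad(k\ge n_i),\tag{3}$$
*where $S_k=G$ for $k>n$.*

*Proof.* For one of $\sigma=\lambda,\mu$, each stage costs at most $\sigma(m)$ and the total shortfall is at most $2$. Since $3^{\sigma(m)}\ge m$, the first inequality follows.

Now let $n_{j-1}<k<n_j$. The Cayley graph of $H_j$ with respect to $S_k$ has diameter greater than $3^{n_j-1-k}$, because $S_{n_j-1}\ne H_j$. Every third vertex of a longest geodesic gives at least $3^{n_j-2-k}$ disjoint translates of $S_k$. Hence $|S_k|\le3^{k+2-n_j}|H_j|$, which also holds for $k=n_j$. Combine this with the first inequality. ∎

# 3. Metric and Dimensionality over a Set of Arbitrary Order

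Put $\alpha=\log_32$. In this section $A\lesssim B$ means $A\le CB$ for an absolute constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. For $t\in\mathbb R/\mathbb Z$, let $\|t\|$ be its distance from $0$.

**Theorem 2.** *There is an absolute constant $C$ with the following properties.*

*(a) The metric of every admissible sequence, and in particular every finest metric, embeds in $E^3$ with distortion at most $C$.*

*(b) If the sequence is also tight, the metric embeds in $E^2$ with distortion at most $C$.*

*(c) For infinitely many $N$ there is a finest metric whose embeddings in $E^2$ all have distortion at least $N^{\alpha/2}/C$.*

We first embed a class of metrics on the circle. We then show that each stage is one of these up to bounded error, and join the stages without accumulating distortion.

### Metrics on the circle

We recall the Koch arc of [7]. Let $\omega\in\mathbb C$ have real part $1/2$, modulus $2^{-\alpha}$ and positive imaginary part. Since $\alpha>1/2$, the triangle with vertices $0,\omega,1$ has base angles less than $\pi/4$. The similarities $\phi_0(z)=\omega\bar z$ and $\phi_1(z)=\omega+(1-\omega)\bar z$ map it to two subtriangles that meet only at $\omega$. The equations
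$$f(t/2)=\phi_0(f(t)),\qquad f((1+t)/2)=\phi_1(f(t))$$
define an arc from $0$ to $1$ inside the triangle. By scaling, $|f(t)|\asymp t^\alpha$ and $|1-f(t)|\asymp(1-t)^\alpha$. The angular gap at $\omega$ then gives $|f(s)-f(t)|\asymp|s-t|^\alpha$ for $s\le1/2\le t$, and self-similarity extends this to all $s,t$.

Erect this arc outwards on each of the eight unit edges of a $3\times1$ rectangle in the $xy$-plane, with one long side on the $x$-axis. We obtain a closed planar curve $\Psi_0$ parametrized by $\mathbb R/\mathbb Z$. Let $I$ be the parameter interval of the middle edge on the $x$-axis, and $J$ the closure of its complement. Rotate the arc over $I$ about the $x$-axis into the $xz$-plane, and call the new curve $\Psi$. For both curves, consecutive triangles meet only at a vertex and the others are disjoint. Hence
$$|\Psi_0(s)-\Psi_0(t)|\asymp|\Psi(s)-\Psi(t)|\asymp\|s-t\|^\alpha.$$
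If $s$ and $t$ lie on the two edges adjoining an endpoint of $I$, one on each, then the $x$-coordinates of $\Psi(s)$ and $\Psi(t)$ already differ by $\gtrsim\|s-t\|^\alpha$.

**Lemma 4.** *Fix an integer $Q\ge1$ and $c_1>0$. Let $\delta$ be an even, subadditive function on $\mathbb R/\mathbb Z$ with*
$$c_1\|Qt\|^\alpha\le\delta(t)\le\|t\|^\alpha.$$
*There is a map $\Phi:\mathbb R/\mathbb Z\to E^3$ with $|\Phi(s)-\Phi(t)|\asymp\delta(s-t)$, where the constants depend only on $Q$ and $c_1$.*

*Proof.* Let $\Theta=Q^{-1}\mathbb Z/\mathbb Z$. There is a function $h:\Theta\to[-Q,Q]$ with
$$Q^{-2}\delta(r-r')\le|h(r)-h(r')|\le Q\,\delta(r-r').$$
Indeed, take $h(r)=\sum_{u\in\Theta}\xi_u\delta(r-u)$ with the $\xi_u$ independent and uniform in $[-1,1]$. The upper bound always holds. Conditioning on all coefficients except $\xi_r$ shows that the lower bound fails for a given pair with probability at most $Q^{-2}$, and there are fewer than $Q^2$ pairs.

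Choose a continuous section $f_I$ of $t\mapsto Qt$ over an arc slightly larger than $I$. Choose a Lipschitz function $\beta_I$ with values in $[0,1]$, equal to $1$ on $I$ and supported inside that arc. Put $r_I(t)=t-f_I(Qt)\in\Theta$, which is locally constant where defined. Do the same for $J$, and set
$$v(t)=\big(0,\ \beta_I(Qt)\,h(r_I(t)),\ \beta_J(Qt)\,h(r_J(t))\big),\qquad \Phi(t)=\Psi(Qt)+\varepsilon v(t).$$
The constant $\varepsilon>0$ will be small. The map $v$ is Lipschitz.

Write $s-t=r+y$ with $r\in\Theta$ and $|y|\le1/(2Q)$. Put $a=\|Q(s-t)\|^\alpha$ and $b=\delta(r)$. The hypotheses on $\delta$ give $\delta(s-t)\asymp a+b$. Since $r_I(t+r)=r_I(t)+r$, and likewise for $J$, and since one of the two cutoffs equals $1$, we have
$$|v(t+r)-v(t)|\asymp b,\qquad |v(s)-v(t+r)|\lesssim a.$$
With $Z=|\Phi(s)-\Phi(t)|$ and $\varepsilon$ small, it follows that
$$Z\lesssim a+b,\qquad a\lesssim Z+\varepsilon b,\qquad \varepsilon b\lesssim Z+a,\tag{4}$$
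with constants independent of $\varepsilon$. It remains to show that either $a\lesssim Z$ or $\varepsilon b\lesssim Z$.

If $\|Q(s-t)\|\ge1/16$, then $a\gtrsim1\ge b$, and (4) gives $a\lesssim Z$ for small $\varepsilon$. Otherwise consider the short arc from $Qt$ to $Qs$. If it lies in $I$, then $\Psi$ has zero $y$-coordinate there and $r_I(s)-r_I(t)=r$. So the $y$-coordinate of $\Phi$ gives $\varepsilon b\lesssim Z$. If it lies in $J$, the $z$-coordinate gives the same bound. If it crosses an endpoint of $I$, the $x$-coordinate gives $a\lesssim Z$. Fixing $\varepsilon$ completes the proof. ∎

### One stage

We use the following theorem [13, Theorem 1.9]. Let $A$ be a nonempty set of at most half the vertices of a finite connected vertex-transitive graph. Let $\partial A$ be the set of its outside neighbors and $k=|\partial A|$. Suppose that $A\cup\partial A$ is connected and the graph has diameter at least $31(k+1)^2$. Then either $|A|\le2k^3+k^2$, or the vertices split into cyclically ordered blocks of a common size $s$ such that:

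- every automorphism permutes the blocks by a rotation or a reflection;
- edges join blocks at most $t$ apart, where $st\le k/2$;
- $A$ lies in an interval of blocks having at most $k^3/2+k^2$ vertices outside $A$.

For a stage $H<K$ beginning at $n_{j-1}$, write $|g|=2^{-n_{j-1}}\rho(e,g)$.

**Lemma 5.** *There is an absolute constant $C_0$ such that every stage of an admissible sequence has a map $\psi:K\to E^3$ with*
$$|g^{-1}h|-C_0\le|\psi(g)-\psi(h)|\le C_0(|g^{-1}h|+1).$$
*For a tight sequence, $\psi$ may take values in $E^2$.*

*Proof.* If the cost $c$ is bounded, take $\psi=0$. So assume $c$ is large. Renumber the terms of the stage as $H=S_0,\dots,S_c=K$. Thus $U^{3^{i-1}}\subset S_i$.

*The coset graph is a ring.* By (2) and (3), $\Delta\ge3^{c-2}/2\ge m/162$. Packing balls along a longest geodesic shows that a ball of radius $r$ has at most $162(2r+1)$ vertices. Fix a large absolute constant $r_0$. Some sphere with radius in $(r_0,2r_0]$ has at most $810$ vertices. Let $A$ be the open ball it bounds, so that $|A|>r_0$.

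For large $c$ the quoted theorem applies to $A$, and for large $r_0$ its first alternative is impossible. Increasing $r_0$ further ensures that $A$ contains three consecutive blocks. By transitivity, any two vertices in the same or adjacent blocks are then at distance at most $4r_0$. Hence graph distance and cyclic distance between blocks agree up to absolute multiplicative and additive constants. In particular, the number of blocks is $\asymp3^c$.

Let $K^+$ be the subgroup acting on the blocks by rotations, and $\tau:K^+\to\mathbb R/\mathbb Z$ the homomorphism giving the fraction of a turn. Since $|K:K^+|\le2$ and $U$ generates $K$, we have $K=K^+U$. It is therefore enough to define $\psi$ on $K^+$. By (2),
$$w(g)+1\asymp3^c\|\tau(g)\|+1\qquad(g\in K^+).\tag{5}$$
From (1) and $U^{3^{i-1}}\subset S_i$ we get $|g|\le4w(g)^\alpha$. Thus
$$|g|\lesssim2^c\|\tau(g)\|^\alpha+1.\tag{6}$$
For a tight sequence we also have $|g|\ge w(g)^\alpha$ outside $H$. In that case a constant multiple of $2^c\Psi_0\circ\tau$ is the required planar map.

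*A lower bound for general sequences.* By (5) there is an absolute $\eta>0$ such that every $h\in K^+$ with $\|\tau(h)\|\le\eta$ lies in $S_{c-2}$. Let $g\in K^+\cap S_i$ with $1\le i\le c-2$. Put $\theta=\tau(g)$ and $B=3^{c-2-i}$. The powers $g^l$ with $|l|\le B$ lie in $S_{c-2}$. The points $l\theta$ cannot come within $\eta$ of every point of the circle, for that would give
$$K=K^+U\subset S_{c-2}^3\subset S_{c-1}.$$

By Dirichlet's theorem, $\|k\theta\|\le\eta$ for some $1\le k\le\lceil1/\eta\rceil$. The preceding observation forces $\|k\theta\|\lfloor B/k\rfloor<1$, so $\|k\theta\|\le2k/B$. With the absolute constant $Q=\lceil1/\eta\rceil!$, we obtain
$$\|Q\theta\|\le18Q\,3^{i-c}.$$
This is trivially true for $i\ge c-1$ as well. Since $\tau$ vanishes on $H\cap K^+$, (1) now gives
$$2^c\|Q\tau(g)\|^\alpha\lesssim|g|\qquad(g\in K^+).\tag{7}$$

Define
$$\delta(t)=\min_{g\in K^+}\big(2^{-c}|g|+\|t-\tau(g)\|^\alpha\big).$$
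This function is even and subadditive, and by (7) it satisfies $\|Qt\|^\alpha\lesssim\delta(t)\le\|t\|^\alpha$. Clearly $2^c\delta(\tau(g))\le|g|$. Conversely, applying (6) to $h^{-1}g$ in the inequality $|g|\le|h|+|h^{-1}g|$ gives $|g|\lesssim2^c\delta(\tau(g))+1$. Take $\psi$ to be a constant multiple of $2^c\Phi\circ\tau$, with $\Phi$ from Lemma 4. ∎

### Joining the stages

*Proof of Theorem 2(a,b).* The target is $E^k$, with $k=3$ in (a) and $k=2$ in (b). Fix a power $\varepsilon$ of $1/2$ with $\varepsilon(2C_0+4)\le1/4$. Let $t$ be a large absolute integer, to be chosen, and put $L=\varepsilon2^t$. Starting from the bottom, collect consecutive stages into *runs*, closing each run as soon as its total cost reaches $t$. Only the last run can cost less than $t$.

Consider a run from $H_i$ to $H_j$. Put $u=2^{n_i}$ and $c=n_j-n_i$, and let $Y$ be a set of representatives for the left cosets of $H_i$ in $H_j$. Since $n_{j-1}-n_i<t$, rescaling the map of Lemma 5 for the last stage of the run gives $\phi:Y\to E^k$ with
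$$\rho(y,y')/u-C_02^t\le|\phi(y)-\phi(y')|\le C_0\big(\rho(y,y')/u+2^t\big).\tag{8}$$

Tile $E^k$ by half-open cubes of side $L$. If $\varepsilon\phi(y)$ and $\varepsilon\phi(y')$ share a cube, then $\rho(y,y')\le(C_0+2)2^tu$. By (1), the coset $y'H_i$ lies in $yS_{n_i+t+C_1}$ for an absolute integer $C_1$. By (3), each cube therefore receives at most $C_23^t$ elements of $Y$, with $C_2$ independent of $t$.

Choose $t$ so large that $L$ is an integer and $C_23^t\le\varepsilon^24^t=L^2$. We can then move each $\varepsilon\phi(y)$ to a point $\chi(y)\in\mathbb Z^k$ of its own cube so that $\chi$ is injective. Each point moves by at most $2L$. For $y\ne y'$, both $|\chi(y)-\chi(y')|$ and $\rho(y,y')/u$ are at least $1$. So (8) gives
$$u|\chi(y)-\chi(y')|\asymp\rho(y,y').\tag{9}$$
If $c\ge t$, we also have
$$\operatorname{diam}\chi(Y)\le\varepsilon(2C_0+4)2^c\le2^c/4.\tag{10}$$

Now define $F$ run by run, starting with $F(e)=0$. Suppose that $F$ has been defined on $H_i$ with image of diameter at most $u/2$. On $H_j$ replace it by
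$$yh\longmapsto u\chi(y)+F(h)\qquad(y\in Y,\ h\in H_i).$$
By (10), the new image has diameter at most $2^{n_j}/2$ unless the run is the last. So the construction continues up to $G$.

Within a coset of $H_i$, both $\rho$ and the Euclidean distances are copied exactly from $H_i$. For $yh$ and $y'h'$ in different cosets, the Euclidean distance lies between $1/2$ and $3/2$ times $u|\chi(y)-\chi(y')|$. Also, $\rho(yh,y'h')$ and $\rho(y,y')$ are both at least $u$ and differ by at most $2u$. Each pair of points is thus governed by a single application of (9), and the distortion is bounded by an absolute constant. ∎

### The plane does not suffice

*Proof of Theorem 2(c).* For large $n$, the prime number theorem supplies a prime $p$ with
$$4\cdot3^{n-2}+1<p<6\cdot3^{n-2}.$$
The only group of order $p$ is $Z_p$, and $\ell(p)=\gamma(p)=n$. Put $k=\lfloor n/2\rfloor$ and $z=(p+1)/2$. Define
$$S_i=[-3^{i-1},3^{i-1}]\quad(1\le i<k),\qquad S_k=[-3^{k-1},3^{k-1}]\cup\{\pm z\}.$$
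Let $S_{i+1}=S_i+S_i+S_i$ for $k\le i<n-1$, and let $S_n=Z_p$. Since $2z=1$ in $Z_p$,
$$s\in S_i\ \Longrightarrow\ 2s\in[-2\cdot3^{i-1},2\cdot3^{i-1}]\qquad(1\le i<n).\tag{11}$$
Hence $S_{n-1}\ne Z_p$. The inclusions are strict because $Z_p$ has no proper nontrivial subgroup, so the sequence is finest.

Let $F:Z_p\to E^2$ satisfy $\rho\le|F(x)-F(y)|\le C\rho$. Put $v_j=\lfloor jp/6\rfloor$ and $v_{j+3}=v_j+z$ for $j=0,1,2$. Draw a hexagon by joining $F(x)$ to $F(x+1)$ for all $x$, with corners $F(v_j)$. Draw its three diagonals as segments from $F(v_j)$ to $F(v_{j+3})$. The short segments have length at most $2C$, and the diagonals have length at most $2^kC$.

This is a drawing of $K_{3,3}$. By van Kampen's theorem [17], two edges without a common vertex must meet. There are two cases.

- Both edges are sides. Residues on these sides differ by at least $p/6-2$ around the cycle, so their difference is outside $S_{k-1}$. By (1), $2^{k-1}\le4C$.
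- One edge is a diagonal. Take an endpoint of it and any residue belonging to the other edge. Twice their difference is at least $p/3-4$ from $0$ in $Z_p$. By (11) the difference is outside $S_{n-2}$, so $2^{n-2}\le2^{k+1}C$.

In both cases $C\ge2^{k-3}\gtrsim p^{\alpha/2}$. ∎

# 4. Metric and Dimensionality over Prescribed Groups

Some restriction on the group is needed in Theorem 2. The extra unit gained in a dihedral stage can dictate the order in which a group is built, and so force a final stage of high dimension.

**Theorem 3.** *Let $d\ge2$ be a power of $2$. There is a sequence of finite solvable groups $G_q$ with the following properties.*

*(a) If $k<d\log_23$, the least distortion with which any fine metric over $G_q$ embeds in $E^k$ tends to infinity.*

*(b) The tight fine metrics, scaled to diameter $1$, have Gromov–Hausdorff convergent subsequences. Every limit is bi-Lipschitz equivalent to the $d$-torus with its flat distance raised to the power $\alpha$.*

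*Proof.* Let $q\equiv1\pmod{2d}$ be a large prime, and let $R\le\mathbb F_q^\times$ have order $2d$. Let $P=\mathbb F_q\rtimes R$ act affinely on $\mathbb F_q$. By the prime number theorem in progressions, choose a prime $p\equiv1\pmod{2d}$ that is a primitive root modulo $q$ and satisfies $3^t<p<3^{t+1/2}$ for some integer $t\ge2$. Then $\lambda(p)=t+1$ and $\mu(p)=t+2$.

Let $W$ be the space of functions $\mathbb F_q\to\mathbb F_p$ with sum zero. Put $G_q=W\rtimes P$, with projection $\pi$ onto $P$. The translations act irreducibly on $W$, since $p$ is a primitive root. Restriction to $\mathbb F_q^\times$ shows that $W$ is a sum of eigenlines for $R$, each character occurring $b=(q-1)/(2d)$ times.

*A long sequence.* Build $R$ through its subgroups of orders $2,4,\dots,2d$. On reaching each of them, adjoin one at a time the eigenlines on which it acts by a character of order exactly $2$. By Lemma 2(d), each line can be made to cost $\lambda(p)+1$. Every eigenline not fixed by $R$ is used once. Adjoin the fixed lines at cost $\lambda(p)$ each, and finish with the translations. The length is at least
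$$(q-1)\lambda(p)+(q-1-b).\tag{12}$$

*The last stage of a fine sequence.* Call a stage *special* if it has index $p$ and cost $\lambda(p)+1$, and let $s$ be the number of special stages. By Lemma 2(a), a stage of index $p^a$ with $a\ge2$ costs at most $1+at+\lceil a/2\rceil\le a\lambda(p)$. A stage of index $m'p^a$, with $m'>1$ prime to $p$, costs at most $\mu(m')+a\lambda(p)$. So the length is at most $(q-1)\lambda(p)+s+\mu(2dq)$. Comparison with (12) gives, for large $q$,
$$s>q-1-2b.\tag{13}$$

In a special stage $H<K$ we have $\pi(H)=\pi(K)$. This group acts nontrivially on the line $(K\cap W)/(H\cap W)$, since otherwise $H$ would be normal in $K$ and Lemma 2(b) would apply. By irreducibility of $W$, the order of $K$ is not divisible by $q$.

Let $H_j$ be the first subgroup in the sequence whose order is divisible by $q$. Put $P^*=\pi(H_{j-1})$, which is conjugate to a subgroup of $R$. Its fixed space $W^*$ has dimension $(q-1)/|P^*|$. Every special stage lies below $H_{j-1}$ and strictly enlarges $(H\cap W)+W^*$. Hence
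$$s\le q-1-(q-1)/|P^*|.$$
By (13), $|P^*|=2d$. Moreover $s>0$, so $W_0=H_{j-1}\cap W$ is nonzero. It follows that $\pi(H_j)=P$, and then $H_j=G_q$ by irreducibility.

Write $H=H_{j-1}$ and let $U=H\cup\{x^{\pm1}\}$ generate this last stage. We claim that $W_0=W$. Suppose instead that $a=\dim W/W_0\ge1$. The span of the conjugates of $W_0$ by $U^i$ grows strictly with $i$ until it equals $W$. So $W$ is the sum of $W_0$ and at most $a$ of its conjugates by $U^a$. Thus $W\subset U^{2a^2+a+1}$.

Let $D'\ge2$ be the word diameter of $G_q$ for $HW\cup\{x^{\pm1}\}$. Projection to $P$ gives $G_q=U^{D'}W$, and hence
$$D\le D'+2a^2+a+1\le3^aD'.$$
Starting the last stage at $HW$ therefore lowers its cost by at most $a$. But $W/W_0$ is a sum of eigenlines for $P^*$. So we can pass from $H$ to $HW$ in $a$ stages of index $p$, each of cost at least $2$. This would lengthen the sequence, which proves the claim.

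*The geometry of the last stage.* After conjugation, $H=W\rtimes R$. As $-1\in R$, the coset graph is the Cayley graph of $\mathbb F_q$ for a set $vR$ with $v\ne0$, and we may scale to $v=1$. If $\zeta$ generates $R$, this is the standard grid on $\mathbb Z^d/\Lambda$, where $\Lambda$ is the kernel of
$$\mathbb Z^d=\mathbb Z[X]/(X^d+1)\to\mathbb F_q,\qquad X\mapsto\zeta.$$
For nonzero $y\in\Lambda$, the vectors $y,Xy,\dots,X^{d-1}y$ lie in $\Lambda$ and have equal length. They are independent because $X^d+1$ is irreducible. Since $\Lambda$ has index $q$, Hadamard's inequality gives $|y|^d\ge q$.

By Mahler's compactness theorem, the lattices $q^{-1/d}\Lambda$ lie in a compact family. The tori $\mathbb R^d/q^{-1/d}\Lambda$ are therefore uniformly bi-Lipschitz equivalent to the standard torus. With constants now depending on $d$, we get $\Delta\asymp q^{1/d}$ and $2^c\asymp q^{\alpha/d}$.

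Representatives of the $q$ cosets have mutual distances between $2^{n-c}$ and $2^n$. For an embedding in $E^k$ of distortion $C$, comparison of volumes gives $q\le(2^{c+1}C+1)^k$. Hence $C\gtrsim q^{1/k-\alpha/d}$, which proves (a).

For a tight sequence, (1) and (2) show that the distance between points in different cosets is $\asymp2^{n-c}$ times the $\alpha$-th power of their graph distance. After scaling to diameter $1$, the cosets shrink to points and the grids become dense in the tori. The spaces are uniformly totally bounded, so Gromov's compactness theorem gives convergent subsequences. The two-sided distance bounds pass to the limit, which proves (b). ∎

# 5. Nexus to Physics

Reference 2 regards a finite set together with all its group structures as fundamental. If maximal length is used to select among those structures, Theorem 2 shows that three Euclidean dimensions always suffice and are sometimes necessary. No dimension enters the selection rule.

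The third dimension is not forced by volume. By (3), a ball of radius $r\ge1$ in a finest metric contains $O(r^{\log_23})$ points, and $\log_23<2$. The obstruction is topological. In the example of Theorem 2(c), a circle winds twice around a coarser circle, like the edge of a Möbius band. Thus the freedom in choosing a maximal sequence, which [2] likens to quantum indeterminacy, can change the embedding dimension from two to three.

To obtain a continuum of higher topological dimension, one can prescribe the group. Theorem 3 with $d=4$ yields a four-torus. Its metric is a power of a flat distance, and we make no claim to have derived a Lorentzian signature or any dynamics.

# 6. Conclusion

The greatest length of an entourage sequence over $N$ points is an explicit function of the prime factors of $N$. All metrics of that length embed in $E^3$ with one bound on the distortion. The tight ones embed in $E^2$, but in general three cannot be lowered. Over prescribed solvable groups the dimension is unbounded.

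We have not optimized the distortion constant. Our tori have dimension a power of two because the construction rests on involutions, and we do not know whether fine metrics can converge to a three-torus.
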